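# Beyond the resident regime in a stochastic adaptive dynamics model with mutation, dormancy and transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Paul and Tóbiás proved that the logarithmic trait sizes in their model of bacterial evolution converge to deterministic piecewise affine functions up to a time $T_0$. Their theorem ends when, for instance, an unfit trait takes over, two traits coexist, or the invasion times accumulate. We show that for all parameters and all times, every limit point solves a closed system whose slopes are governed by Lyapunov exponents of the competition dynamics. This gives deterministic convergence past each of these three events, under explicit conditions. We then show that a deterministic limit for all times need not exist. On an open set of parameters, extinction and rescue from the seed bank both have asymptotically positive probability. On another open set, evolutionary suicide occurs with probability tending to one, which disproves a conjecture of Blath, Paul and Tóbiás.

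## 1. Introduction and Biological Motivation

### 1.1. Motivation and Previous Work

Horizontal gene transfer can spread a trait that is too costly to sustain a population. Dormancy stores individuals out of reach of competition and transfer. It is natural to ask whether such a store protects a population from the collapse that transfer can cause.

When the mutation probability is a negative power of the carrying capacity $K$, one writes the size of each trait as $K^\beta$ and follows $\beta$ on the time scale $\log K$. This scaling goes back to [DM11]. Champagnat, Méléard and Tran [CMT21] developed it for transfer without dormancy, and found cycles and evolutionary suicide. Blath, Paul and Tóbiás [BPT23] added the competition-induced dormancy of [BT20, BT21].

The main theorem of [BPT23] covers a sequence of replacements of one fit resident by another. It ends at a time $T_0$ at which one of the following occurs:

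- two invaders arrive together;
- the invader can coexist with the resident;
- the invader is unfit on its own;
- an extinction coincides with an invasion;
- the invasions accumulate.

In [BPT23, Section 3.2] an extension to unfit traits is proposed, and evolutionary suicide is conjectured to be impossible.

Similar restrictions appear in related models. Coquille, Kraut and Smadi [CKS21] allow coexistence for Lotka–Volterra competition, but stop at ties and accumulation points. Costa, Czuppon and Forien [CCF26] pass an accumulation point in a predator–prey model with four types. Champagnat et al. [CFM+26] obtain convergence for all times from generic initial data, when all traits are fit, invasion implies fixation and there are no heteroclinic cycles. None of these three models contains transfer or dormancy. We know of no result for the model of [BPT23] beyond $T_0$.

### 1.2. Overview of the Present Paper

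Theorem 2.2 gives equations satisfied by every limit point, with no restriction on parameters or time. Theorem 2.4 solves these equations and extends the convergence theorem of [BPT23]. It covers unfit dominant traits, for which the proposed formula needs a correction. It also covers ties and accumulation points among traits with a common positive dormancy level, and coexisting pairs when dormant periods are short.

The strongest conceivable statement would be convergence to a deterministic limit for all times, at least for almost all parameters. Theorem 2.6 shows that this is false. It also disproves the conjecture on suicide. Remark 2.5 lists the configurations for which we do not decide uniqueness.

We do not couple with branching processes phase by phase. Instead we average over the fast dynamics with occupation measures, as in [Kur92]. We then select a measure with weighted sums of invasion rates, an idea from permanence theory [Hof81, HS10]. At low density our equations are a form of best-response dynamics for a zero-sum game, whose uniqueness is studied in [vS11]. Lemma B.3 uses the geometric-mean argument of [Kin61]. Local stabilisation of cyclic competition by a seed bank is described, for a different model, in [CGN+26].

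Section 2 contains the results, Section 3 examples, and Section 4 the proofs. Appendix A collects the stochastic estimates and Appendix B the analysis of the competition system.

## 2. Presentation of the Model and Main Results

Fix $\delta\in(0,4)$, $\alpha\in(0,1)$, $p\in(0,\frac14)$, $C,\sigma>0$ and $\kappa,\tau\ge0$. Let $L=\lfloor4/\delta\rfloor$ and $V=\{0,\dots,L\}^2$. A trait $i=(m_i,n_i)\in V$ has *dormancy level* $m_i$ and *transfer level* $n_i$. Put
$$r_i=3-\tfrac{(m_i+n_i)\delta}2,\quad q_i=pm_i\delta,\quad \rho=\kappa+\sigma,\quad \theta_i=\frac{q_i\sigma}\rho,\quad c_i=1-\theta_i .$$
Let $A_i$ and $D_i$ count the active and dormant individuals of trait $i$. Write $N_i=A_i+D_i$, $A=\sum A_i$, $N=\sum N_i$, and
$$z=CA/K,\qquad f_i=A_i/A,\qquad w_i=D_i/A .$$
The transitions are those of [BPT23].

- An active individual of trait $i$ gives birth at rate $1+r_i$. The offspring has trait $i+(1,0)$ or $i+(0,1)$ with probability $K^{-\alpha}/2$ each, if that trait lies in $V$. Otherwise it has trait $i$.
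- It dies at rate $1+(1-q_i)z$ and becomes dormant at rate $q_iz$.
- It converts each active individual of lower transfer level to trait $i$ at rate $\tau/A$.
- A dormant individual dies at rate $\kappa$ and becomes active at rate $\sigma$.

Initially $A_{0,0}=\lfloor3K/C\rfloor$. Every other trait with $(m_i+n_i)\alpha<1$ has $\lfloor K^{1-(m_i+n_i)\alpha}\rfloor$ active individuals, and equally many dormant ones if $m_i\ge1$. There are no further individuals. We study
$$\beta_i^K(t)=\frac{\log(1+N_i(t\log K))}{\log K}.$$

For a continuous path $\beta$ in $[0,1]^V$, let $\gamma=\max_i\beta_i$ and $I(t)=\{i:\beta_i(t)=\gamma(t)\}$. Mutation imposes the lower bound
$$\ell_{m,n}=(\beta_{m-1,n}\vee\beta_{m,n-1})-\alpha,$$
where exponents with an index $-1$ are zero. The exponent of the seed bank will be $\eta_i=0$ if $m_i=0$, and otherwise
$$\eta_i(t)=0\vee\max_{0\le s\le t}\big[\beta_i(s)+\gamma(s)-1-\rho(t-s)\big].\tag{2.1}$$

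Theorem 2.2 of [BPT23] assumes that no invasion fitness between distinct traits vanishes. It states that $\beta^K$ converges in probability, locally uniformly on $[0,T_0)$, to a deterministic path. Along this path $\gamma=1$, and outside a discrete set of times $I(t)$ is a single trait with $r_i>0$. We use that theorem only in Theorem 2.4(iii).

### 2.1. The Limiting System

For a probability vector $f$ on $V$, define
$$r(f)=\sum_if_ir_i,\qquad h_i(f)=r_i+\tau\sum_j\operatorname{sign}(n_i-n_j)f_j .$$
The competition system is
$$\binom{\dot a_i}{\dot d_i}=M_i\binom{a_i}{d_i},\qquad M_i=\begin{pmatrix}h_i(f)-z&\sigma\\ q_iz&-\rho\end{pmatrix},\qquad z=\sum_ia_i,\quad f=\frac az .\tag{2.2}$$
If $m_i=0$, then $d_i=0$ and $M_i$ is the scalar $h_i(f)-z$. In the coordinates $\omega=(z,f,w)$, with $w=d/z$ and $g=r(f)-z+\sigma\sum_iw_i$, the system reads
$$\dot z=zg,\qquad \dot f_i=f_i(h_i-z-g)+\sigma w_i,\qquad \dot w_i=q_izf_i-(\rho+g)w_i .$$
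It therefore defines a semiflow $\varphi_u$ that extends to $z=0$.

Let $\Phi_i(u,\omega)$ be the fundamental matrix of $\dot X=M_i(\varphi_u\omega)X$. For a compactly supported invariant probability measure $\mu$, put
$$\underline\lambda_i(\mu)=\lim_{H\to\infty}\frac{\mu\big(\log\Phi_i(H,\cdot)_{11}\big)}H,\qquad \overline\lambda_i(\mu)=\lim_{H\to\infty}\frac{\mu\big(\log\|\Phi_i(H,\cdot)\|\big)}H .$$
Here $\|\cdot\|$ is the $\ell^1$ operator norm. The limits exist by super- and subadditivity. They respect ergodic decompositions by bounded convergence.

**Definition 2.1.** Let $\beta:[0,\infty)\to[0,1]^V$ be Lipschitz, with $\beta_i(0)=(1-(m_i+n_i)\alpha)_+$ and $\beta_i\ge\ell_i\vee\eta_i$. Let $(\mu_t)$ be a measurable family of probability measures on a compact set of states.

Trait $i$ *dies out on* $[s,s']$ if $\beta_i=0$ there and one of the following holds:

- $\gamma=1$ on $[s,s']$ and $\int_s^{s'}\overline\lambda_i(\mu_t)\,dt<0$;
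- $0<\gamma<1$ on $[s,s']$ and $\int_s^{s'}\underline\lambda_i(\mu_t)\,dt<0$.

It is *absent at* $t$ if it dies out on some $[s,s']\subset[0,t]$ and $\ell_i<0$ on $[s,t]$, or if $\beta_i(0)=0$ and $\ell_i<0$ on $[0,t]$.

We call $(\beta,\mu)$ a *solution* if (S1) and (S2) hold for almost every $t$ with $\gamma(t)>0$, and (S3) holds for all $t$.

**(S1)** The measure $\mu_t$ is invariant and $\gamma'=\mu_t(g)$. Moreover, $\mu_t$-almost surely, $f_i=0$ if $\beta_i(t)<\gamma(t)$, $w_i=0$ if $\eta_i(t)<\gamma(t)$, and $z=0$ if $\gamma(t)<1$.

**(S2)** For every $i$,
$$\beta_i'\ge\underline\lambda_i(\mu_t)\ \text{ if }\beta_i>0,\qquad \beta_i'\le\overline\lambda_i(\mu_t)\ \text{ if }\beta_i>\ell_i\vee0,\qquad \beta_i'=\underline\lambda_i(\mu_t)\ \text{ if }\beta_i>\ell_i\vee\eta_i .$$

**(S3)** If $i$ is absent at $t$, then $\beta_i(t)=0$.

Write $\omega^K(t)=(z,f,w)$ for the state of the process. When it is undefined or outside the compact set $\mathcal K$ of Lemma A.1, we replace it by a fixed element of $\mathcal K$.

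**Theorem 2.2.** *Let the parameters be arbitrary. Every sequence $K\to\infty$ has a subsequence along which the processes can be coupled with a possibly random solution $(\beta,\mu)$ so that, almost surely:*

1. *$\beta^K\to\beta$ locally uniformly on $[0,\infty)$;*
2. *$dt\,\delta_{\omega^K(t\log K)}\to dt\,\mu_t$ vaguely;*
3. *whenever $i$ is absent at $t$, we have $N_i(t\log K)=0$ for all large $K$.*

### 2.2. Convergence to a Deterministic Limit

Let $B_{ij}=r_i-r_j+\tau\operatorname{sign}(n_i-n_j)$. This matrix is antisymmetric, and $(Bf)_i=h_i(f)-r(f)$. An *optimal strategy* of $I\subset V$ is a probability vector $f^*$ on $I$ with $(Bf^*)_i\le0$ for all $i\in I$. One always exists, and it is unique if $2\tau/\delta\notin\mathbb Z$ (Lemma B.1).

We describe the outcome of a competition by a pair $(z^*,f^*)$. We say that *$j$ wins* if $f^*_j=1$ and $z^*=(r_j)_+/c_j$.

**Definition 2.3.** Consider a solution and a time $t$ with $\gamma(t)>0$, and let $I=I(t)$. The time $t$ is *resolved* in the following cases.

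**(a)** $\gamma(t)<1$, $\eta_i(t)<\gamma(t)$ for all $i$, and $I$ has a unique optimal strategy $f^*$. The outcome is $(0,f^*)$.

In the remaining cases we require $\gamma(t)=1$ and $r_i>-\rho$ for all $i\in I$.

**(b)** All traits of $I$ have the same dormancy level $m$, and $I$ has a unique optimal strategy $f^*$. Moreover $r(f^*)\ne0$, and $f^*$ is a unit vector if $m=0$. Then $z^*=r(f^*)_+/c$, where $c$ is the common value of the $c_i$.

**(c)** All traits of $I$ have the same transfer level, and $r_i/c_i$ has a unique maximiser $j$ on $I$, with $r_j>0$. Then $j$ wins.

**(d)** $I$ consists of two traits, labelled $1,2$ so that $m_1<m_2$. With
$$\hat z=\frac{B_{12}}{\theta_2-\theta_1},\qquad Y_k=c_k\hat z-r_k,$$
one of the following holds.

- **(d1)** $\hat z<0$ and $r_2\ne0$. Then $2$ wins.
- **(d2)** $\hat z>0$, $Y_1Y_2>0$, $r_1\neq0$, and
$$n_1\le n_2\quad\text{or}\quad\tau\le\rho+r_1+\theta_1\hat z.\tag{2.3}$$
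Then $1$ wins if $Y_1>0$, and $2$ wins if $Y_1<0$.
- **(d3)** $\hat z>0$, $Y_1<0<Y_2$, and $\sigma\ge\sigma_0$, where $\sigma_0=\sigma_0(\delta,p,\tau,\kappa)$ comes from Lemma B.6. The traits coexist, with $z^*=\hat z$ and $f_2^*=-Y_1/\tau$.

At a resolved time, let the fitness $S_i$ be the largest eigenvalue of $M_i(z^*,f^*)$ if $z^*>0$, and $h_i(f^*)$ if $z^*=0$. For small $u\ge0$, set $\hat\beta_i(t+u)=0$ if $i$ is absent at $t$. Otherwise define, by induction on $m_i+n_i$,
$$\hat\beta_i(t+u)=\max\big\{\beta_i(t)+S_iu,\ \ \eta_i(t)-\rho u,\ \ \hat\ell_i(t+u),\ \ 0\big\},\tag{2.4}$$
where $\hat\ell$ is formed from $\hat\beta$.

A resolved time is *regular* if every non-absent trait with $\beta_i(t)=0$ and $S_i>0$ satisfies $\hat\ell_i(t+u)>0$ for all small $u>0$. This excludes only a growing trait whose survival may depend on a few individuals.

**Theorem 2.4.**

(i) *If $t$ is regular for a solution, then $\beta=\hat\beta$ on some interval $[t,t+\varepsilon]$. If also $z^*>0$, then almost everywhere on this interval $\mu$ is the Dirac mass at the equilibrium of (2.2) with coordinates $(z^*,f^*)$.*

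(ii) *The infimum $T_*$ of the non-regular times is the same for all solutions, and their paths $\beta$ coincide up to $T_*$. For every $T<\infty$, $\beta^K\to\beta$ in probability, uniformly on $[0,T\wedge T_*]$.*

(iii) *Under the hypothesis of [BPT23, Theorem 2.2], deterministic convergence holds up to the infimum of the non-regular times in $[T_0,\infty)$.*

**Remark 2.5.**

(1) Regularity does not require the past to consist of finitely many phases. The theorem therefore passes through regular accumulation points.

(2) If $\rho>L\delta-3$, the conditions $r_i>-\rho$ and $\eta_i(t)<\gamma(t)$ in Definition 2.3 hold automatically. The first is clear. For the second, (S1) gives $\gamma'\ge\min(0,3-L\delta)>-\rho$ almost everywhere. Hence every term in (2.1) is smaller than $\gamma(t)$ when $0<\gamma(t)<1$.

(3) Suppose that $\sigma>\sigma_0\vee(\tau+1)$, that $2\tau/\delta\notin\mathbb Z$, and that none of the finitely many numbers $r(f^*)$ and $Y_k$ vanishes. Then every time with $0<\gamma<1$ is resolved. So is every time with $\gamma=1$ and $|I|\le2$, unless neither of the two traits can invade the other.

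(4) We do not decide uniqueness at unresolved times. The main cases are three or more traits of exponent $1$ outside (b) and (c), pairs violating (2.3), coexisting pairs with $\sigma<\sigma_0$, and seed banks that dominate a small population.

### 2.3. Accumulation, Suicide and Random Limits

Assume $p\sigma>\rho/6$. Then $r_{m,0}/c_{m,0}$ increases strictly with $m$. When $(m',0)$ wins, the fitness of $(m,0)$ therefore has the sign of $m-m'$; see (B.1). Let $S_{\min}>0$ be the least absolute value of these fitnesses over $m\ne m'$. It does not depend on $\tau$.

**Theorem 2.6.** *Assume*
$$p\sigma>\frac\rho6,\qquad 2L\alpha<1,\qquad 0<\hat\tau:=\tau-\frac\delta2<\min\Big\{\frac{\alpha S_{\min}}3,\frac\delta2\Big\}.\tag{2.5}$$

(i) **Accumulation.** *If $\frac43<\delta<\frac32$, then $T_*=\infty$. The changes of resident accumulate at a finite time $T_1\ge T_0$. For $t\ge T_1$ we have $\beta_{2,0}=\beta_{2,1}=\beta_{2,2}=1$, and all other traits are absent.*

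(ii) **Suicide.** *If $3<\delta<4$ and $\rho>\delta-3$, then $\beta^K$ converges in probability, locally uniformly on $[0,\infty)$, to a deterministic limit. There is $T_e<\infty$ such that for every $\varepsilon>0$,*
$$\mathbb P\big(N((T_e+\varepsilon)\log K)=0\big)\to1 .$$

(iii) **Random limit.** *If $3<\delta<4$ and $\rho<\delta-3$, then $\beta^K$ converges to a deterministic limit on an interval $[0,T_e]$ with $\gamma(T_e)=0$. There is $\pi>0$ such that for every $\varepsilon>0$ and all large $K$,*
$$\mathbb P\big(N((T_e+\varepsilon)\log K)=0\big)\ge\pi\qquad\text{and}\qquad\mathbb P\big(\beta^K_{1,0}(T_e+\tfrac\alpha2)>\tfrac\alpha2\big)\ge\pi .$$
*In particular, no subsequence has a deterministic limit on $[0,T_e+\alpha/2]$.*

Each of the three parameter sets has nonempty interior. We do not identify the law of the limit points in (iii).

## 3. Examples

**Example 3.1 (Explicit parameters).** Take $\delta=3.5$, $p=0.2$, $\kappa=0$, $\alpha=0.4$ and $\tau=1.755$. For $\sigma=1$ we have $S_{\min}=\sqrt{2.240625}-1.375>0.12$, and Theorem 2.6(ii) gives suicide. For $\sigma=\frac14$ we have $S_{\min}=\sqrt{1.0875}-1>0.042$, and Theorem 2.6(iii) applies.

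**Example 3.2 (Low density).** For a population of size $o(K)$, [BPT23, Section 3.2] proposes the slope $h_i\vee(-\rho)$ for traits with dormancy. Formula (2.4) confirms this while $\eta_i=\beta_i$, as is the case at the start of a collapse. Once $\eta_i<\beta_i$, the slope away from the mutation bound is $h_i$, even if $h_i<-\rho$.

Suppose that $\rho>L\delta-3$ and $2\tau/\delta\notin\mathbb Z$. Then *changes of the dominant trait cannot accumulate at a time $t_0$ with $0<\gamma(t_0)<1$*. Indeed, near $t_0$, (S1) and (S2) give $(\beta_i-\gamma)'=(B\mu_t(f))_i$ for $i\in I(t_0)$. Reversing time replaces $B$ by $-B$. The proof of Proposition 4.1 in case (a) therefore applies on both sides of $t_0$, and $\mu_t(f)$ is constant on each side.

The parameters of [BPT23, Example 3.7] satisfy both conditions. The accumulation below exponent $1$ computed there from the proposed formula is thus not a feature of the process.

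**Example 3.3 (Accumulation at exponent 1).** The accumulation points reported in [BPT23, Examples 3.5 and 3.6] involve three traits of one positive dormancy level. They are resolved by case (b). The one in [BPT23, Example 3.2] involves two dormancy levels and is covered only by Theorem 2.2.

**Example 3.4 (Unstable coexistence).** Take $\delta=3$, $p=0.2$, $\kappa=0$, $\tau=2.4$ and the traits $(0,0)$ and $(1,1)$. Then $\hat z=1$, $Y_1=-2$ and $Y_2=0.4$. The linearisation of (2.2) at the coexistence equilibrium has characteristic polynomial
$$x^3+(1.6+\sigma)x^2+(0.5\sigma-0.1)x+0.2\sigma .$$
The equilibrium is unstable for $\sigma<0.2$. This is why (d3) contains a condition on $\sigma$.

## 4. Proofs of the Main Results

Below, $C_*$ and $c_*$ are positive constants independent of $K$, and $x\asymp y$ means $c_*y\le x\le C_*y$.

### 4.1. Proof of Theorem 2.2

**Step 1: Compactness.** On the event $G_K$ of Lemma A.1,
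$$\beta_i^K\le1+o(1),\qquad|\beta_i^K(t)-\beta_i^K(s)|\le C_*|t-s|+o(1).$$
The occupation measures live on $[0,\infty)\times\mathcal K$ and have Lebesgue measure as their time marginal. The pairs of exponents and occupation measures are therefore tight.

Choose a weakly convergent subsequence. Thin it so that $\mathbb P(G_K^c)$ is summable, and so that the same holds for each event of Lemma A.2 with rational parameters. Skorokhod's theorem gives a coupling satisfying statements 1 and 2. Extend it to the whole processes by their conditional laws. By the Borel–Cantelli lemma, almost surely $G_K$ holds eventually and each event of Lemma A.2 fails eventually.

**Step 2: The lower bounds and (S1).** Lemma A.1(b) gives $\beta_i\ge\ell_i$. It also shows that $A_i$ and $A$ have limiting exponents $\beta_i$ and $\gamma$. By Lemma A.1(c) and Laplace's principle, $D_i$ has limiting exponent $\eta_i$, locally uniformly. This gives $\beta_i\ge\eta_i$ and the statements on the support in (S1).

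Let $\gamma>0$ on $[s,s']$, let $\psi$ be continuous and let $u>0$. By Lemma A.1(d),
$$\int_s^{s'}\psi\big(\varphi_u\omega^K(t\log K)\big)\,dt=\int_s^{s'}\psi\big(\omega^K(t\log K+u)\big)\,dt+o(1).$$
Hence $\int_s^{s'}\mu_t(\psi\circ\varphi_u)\,dt=\int_s^{s'}\mu_t(\psi)\,dt$. Countably many choices of $\psi,u,s,s'$ give invariance for almost every $t$. Summing the last formula of Lemma A.1(d) over unit intervals gives $\gamma'=\mu_t(g)$.

**Step 3: (S2).** Let $\beta_i>0$ on $[s,s']$ and fix $H\ge1$. By (A.1) and Lemma A.1(b,d), uniformly for $t\in[s\log K,s'\log K]$,
$$\log\frac{A_i(t+H)}{A_i(t)}\ge\log\Phi_i(H,\omega^K(t))_{11}-o(1).\tag{4.1}$$
Integrate over $t$ and divide by $H\log K$. The left side telescopes, so
$$\beta_i(s')-\beta_i(s)\ge\frac1H\int_s^{s'}\mu_t\big(\log\Phi_i(H,\cdot)_{11}\big)\,dt .$$
Letting $H\to\infty$ gives the first assertion of (S2).

If also $\beta_i>\ell_i$ on $[s,s']$, the mutation term in (A.1) is $o(N_i)$. Thus
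$$N_i(t+H)\le(1+o(1))\,\|\Phi_i(H,\omega^K(t))\|\,N_i(t),$$
and the same integration gives the second assertion. If in addition $\beta_i>\eta_i$, then $D_i=o(A_i)$. In that case (4.1) is an equality up to $o(1)$, which gives the third.

**Step 4: Extinction.** Let $i$ be absent at $t$. If $\beta_i(0)=0$ and $\ell_i<0$ on $[0,t]$, then $N_i(0)=0$, and no mutant arrives by Lemma A.2(a).

Otherwise, shrink the interval on which $i$ dies out so that it has rational endpoints and the integral stays negative. Apply Lemma A.2(b) if $\gamma=1$ there, choosing first $H$ large and then $\varepsilon$ small. Apply Lemma A.2(c) if $\gamma<1$, noting that $\underline\lambda_i(\mu)=\mu(h_i)$ when $z=0$. In both cases $N_i$ hits zero in the corresponding interval of real time. By Lemma A.2(a) it stays at zero until $t\log K$. This proves statement 3 and (S3). ∎

### 4.2. Proof of Theorem 2.4

When $z^*>0$, write $\omega^*$ for the equilibrium with coordinates $(z^*,f^*)$.

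**Proposition 4.1.** *Let $t_0$ be resolved. On some interval $(t_0,t_0+\varepsilon]$ the following holds.*

- *If $z^*>0$, then $\gamma=1$, and $\mu_t=\delta_{\omega^*}$ almost everywhere.*
- *If $z^*=0$, then $\gamma<1$. For almost every $t$, the measure $\mu_t$ is carried by $\{z=0,w=0\}$ and $\mu_t(f)=f^*$.*

*Proof.* Let $I=I(t_0)$. For $t$ near $t_0$ we have $I(t)\subset I$, so $\mu_t$ lies in the set $\mathcal M_I$ of Appendix B. Choose weights $\pi_i\ge0$ for $i\in I$, and $\pi_0\ge0$, with $\pi_0=0$ if $\gamma(t_0)<1$. Put
$$\Theta(\mu)=\sum_{i\in I}\pi_i\big(\underline\lambda_i(\mu)-\mu(g)\big)+\pi_0\mu(g),\qquad F=\sum_{i\in I}\pi_i(\beta_i-\gamma)+\pi_0(\gamma-1).$$
Then $F\le0$, $F(t_0)=0$ and $F'\ge\Theta(\mu_t)$. Suppose that $\Theta\ge0$ on all ergodic measures that can occur. Then $F\equiv0$ to the right of $t_0$, and $\Theta$ vanishes on almost every ergodic component of almost every $\mu_t$.

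Every component with $z=0$ has $w=0$. This follows from (S1) in case (a), and from Lemma B.2(a) otherwise. On such a component,
$$\underline\lambda_i(\mu)-\mu(g)=(B\mu(f))_i,\qquad\mu(g)=r(\mu(f)).\tag{4.2}$$
In case (d), Lemmas B.2, B.5 and B.6 leave only the following ergodic measures: the Dirac masses $O_k$ at $z=0$, $f_k=1$; the single-trait equilibria $E_k$, when $r_k>0$; and in case (d3) the coexistence equilibrium. By (B.1),
$$\operatorname{sign}\underline\lambda_2(E_1)=-\operatorname{sign}Y_1,\qquad\operatorname{sign}\underline\lambda_1(E_2)=\operatorname{sign}Y_2.\tag{4.3}$$

**Case 1: (a), (b), (d1), or (d2) with $Y_1>0$.** Here $f^*$ is the unique optimal strategy of $I$. Take $\pi_i=f_i^*$ and $\pi_0=0$. On components with $z=0$ we have $\Theta\ge0$ by (4.2) and Lemma B.1. Components with $z>0$ do not occur in case (a). In the other cases they satisfy $\Theta>0$, except for $\delta_{\omega^*}$ when $r(f^*)>0$, by Lemma B.3 or (4.3).

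Hence $\mu_t=(1-u_t)\delta_{\omega^*}+u_t\mu_t^0$, where $\mu^0_t$ is carried by $\{z=0,w=0\}$ and $u_t=1$ if $z^*=0$. Since $F\equiv0$, we have $\beta_i=\gamma$ whenever $f_i^*>0$. For these $i$, (S2) gives $u_t(B\mu_t^0(f))_i\le0$. By Lemma B.1, $\mu_t^0(f)=f^*$ whenever $u_t>0$. Therefore
$$\gamma'=u_t\,r(f^*).$$
If $z^*>0$, then $\gamma(t_0)=1$ and $r(f^*)>0$, so $\gamma\le1$ forces $u_t=0$. If $z^*=0$, then $\gamma(t_0)<1$ or $r(f^*)<0$, and the claim follows.

**Case 2: (c), or (d2) with $Y_1<0$.** Let $j$ be the winner. Take $\pi_j=\pi_0=1$ and the other weights zero, so that $\Theta=\underline\lambda_j$. At $z=0$ this equals $r_j>0$ in case (c). In case (d2) it equals $c_2\hat z-Y_k>0$ at $O_k$. At $z>0$ it is positive except at $\delta_{\omega^*}$, by Lemma B.4 or (4.3). So $\mu_t=\delta_{\omega^*}$ and $\gamma=1$.

**Case 3: (d3).** Here $r_1>0$ and $B_{12}>0$. With $\pi_0=1$,
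$$\Theta(O_1)=r_1-\pi_2B_{12},\qquad\Theta(O_2)=r_2+\pi_1B_{12}.$$
Both are positive for large $\pi_1$ and small $\pi_2>0$. By (4.3), $\Theta(E_k)>0$. Again $\mu_t=\delta_{\omega^*}$ and $\gamma=1$. ∎

*Proof of Theorem 2.4.* (i) Let $t_0$ be regular. By Proposition 4.1 and (S2), the following holds just after $t_0$. We have $\beta_i'\ge S_i$ wherever $\beta_i>0$. Equality holds wherever $\beta_i>\ell_i\vee0$ if $z^*>0$, and wherever $\beta_i>\ell_i\vee\eta_i$ if $z^*=0$.

Absent traits remain absent for a short time. For the others we use induction on $m_i+n_i$, so that $\ell_i=\hat\ell_i$. Shrink $\varepsilon$ so that $\hat\beta_i$ is affine. It starts from $\beta_i(t_0)$ and has slope at least $S_i$.

The last three terms of (2.4) are lower bounds for $\beta_i$. So is the first if $\beta_i>0$ just after $t_0$. If this fails, regularity gives $\beta_i(t_0)=0$ and $S_i\le0$, so the first term is nonpositive. Thus $\beta_i\ge\hat\beta_i$.

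Suppose that $\beta_i-\hat\beta_i$ has a positive maximum on $[t_0,t_0+\varepsilon]$, first attained at $t$. Then $\beta_i(t)>\ell_i(t)\vee0$. If $z^*=0$ and $m_i\geq 1$, we claim that also $\beta_i(t)>\eta_i(t)$. By (2.4), only the terms of (2.1) with $s\in[t_0,t]$ need checking.

- If $\gamma(t_0)<1$, they are smaller than $\beta_i(t)$ for small $\varepsilon$, by continuity.
- If $\gamma(t_0)=1$, then $\eta_i(t_0)=\beta_i(t_0)$, so $\hat\beta_i$ has slope at least $-\rho$. Hence $\beta_i(s)-\rho(t-s)<\beta_i(t)$ for $s<t$. For $s=t$, use $\gamma(t)<1$.

So $\beta_i'=S_i$ near $t$, and $\beta_i-\hat\beta_i$ is nonincreasing there. This contradicts the choice of $t$.

(ii) By the history of a solution we mean the path $\beta$ together with, for almost every $s$, the numbers $\overline\lambda_i(\mu_s)$ where $\gamma(s)=1$ and $\underline\lambda_i(\mu_s)$ where $0<\gamma(s)<1$. The history up to $t$ determines the absent traits, the regularity of $t$ and the outcome.

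Let $t_0$ be the largest time up to which two solutions have the same history. If it is finite, it is not regular, by (i) and Proposition 4.1. The two solutions therefore have the same $T_*$, and $T_*\le t_0$. Convergence follows from Theorem 2.2 and the subsequence criterion.

(iii) By [BPT23, Theorem 2.2], all limit points have the same path on $[0,T_0)$. At almost every such time $\gamma'=0$ and $I(t)=\{j\}$ with $r_j>0$. By (S1) and Lemma B.2, $\mu_t$ is then the Dirac mass at the equilibrium of $j$. The histories thus agree up to $T_0$, and the argument of (ii) applies from there. ∎

### 4.3. Proof of Theorem 2.6

#### 4.3.1. The Initial Phase

Consider the initial interval on which all times are regular, $\gamma=1$, and $I(t)$ lies in transfer level $0$. By case (c), the winner is the trait $(m(t),0)\in I(t)$ of highest dormancy level. The function $m(t)$ is nondecreasing. Comparing the matrices $M_i$ gives $S_{m,n}\le S_{m,0}+\hat\tau$. Consequently:

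- traits with $m<m(t)$ have $S_{m,n}\le-S_{\min}/2$;
- traits with $m\ge m(t)$ have $\beta_{m,0}\ge1-L\alpha>\alpha$ and $\beta_{m,n}\ge1-2L\alpha>0$.

Put $b_m(t)=(\beta_{m,0}(t)-\alpha)_++\hat\tau t$. These two facts give $b_m'\ge S_{m,0}+\hat\tau$ almost everywhere. Also $b_m\ge b_{m-1}-\alpha$, $b_m\geq\beta_{m,0}-\alpha$ and $b_m\ge0$. Induction on $m+n$ and (S2) now yield
$$\beta_{m,n}(t)\le b_m(t)\le1-\alpha+\hat\tau t\qquad(n\ge1).$$
Before time $\alpha/\hat\tau$, therefore, no trait with $n\ge1$ reaches $1$, and no trait at zero has positive fitness. By Theorem 2.4(i), the initial interval extends at least to $\alpha/\hat\tau$, which exceeds $t_1:=3/S_{\min}$.

While $m(t)<L$ we have $\beta_{L,0}'\ge S_{\min}$. Thus $m(t)=L$ from time $L\alpha/S_{\min}$ on. Afterwards $\max_{m<L,\,n}\beta_{m,n}$ decreases at rate at least $S_{\min}/2$ until it vanishes, because a maximising trait lies above its mutation bound. All traits with $m<L$ are therefore absent from $t_1$ on.

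Against the resident $(L,0)$, the trait $(L,1)$ has positive fitness. Traits $(L,n)$ with $n\ge2$ have negative fitness, since $\tau<\delta$. So there is a first time $t_2>t_1$ at which $I$ changes. We have $T_*\ge t_2$ and $I(t_2)=\{(L,0),(L,1)\}$.

#### 4.3.2. Proof of (i)

Here $L=2$. Write $n$ for the trait $(2,n)$. All $r_n$ are positive and $1<2\tau/\delta<2$. So case (b) applies with $z^*>0$ to every subset of $\{0,1,2\}$. Trait $1$ beats $0$, trait $2$ beats $1$, and trait $0$ beats $2$. The optimal strategy of the triple is
$$f^*=\tau^{-1}(\hat\tau,\ \delta-\tau,\ \hat\tau).$$
By (S2) and Lemma B.3, $F=\sum_nf_n^*(1-\beta_n)$ is nonincreasing. While $F>0$ a single trait wins, so $F'\le-c_*<0$ by the same lemma.

Since $F(t_2)\le f_2^*\alpha=f_0^*\alpha$, we get $\beta_0\ge1-\alpha$. All three exponents are then at least $1-3\alpha>0$. Thus every time is regular and $T_*=\infty$. Moreover $F$ reaches zero at a finite time $T_1$ and stays there.

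In each phase the previous resident has negative fitness, so its exponent is below $1$ when the phase ends. Hence $T_1$ is reached only after infinitely many phases.

#### 4.3.3. Proof of (ii)

Here $L=1$. From now on write $1$ for $(1,0)$ and $2$ for $(1,1)$. Then $r_1\in(1,\frac32)$, $r_2=3-\delta<0$ and $q_1=q_2=:q$.

Case (b) applies at $t_2$, and case (a) afterwards. Trait $2$ wins with $z^*=0$. Its exponent decreases with slope $r_2$ and reaches zero at $T_e=t_2+1/|r_2|$. While positive, $\beta_1$ has slope at most $(r_2-\hat\tau)\vee(-\rho)<r_2$. So trait $1$ is absent before $T_e$, and it is extinct with high probability by Theorem 2.2.

With only trait $2$ left, $A+D/q$ has drift at most $-\nu(A+D/q)$, where $\nu=|r_2|\wedge(\rho-q\sigma)>0$. At time $(T_e-\varepsilon)\log K$ it is at most $K^{2\varepsilon}$ with high probability. Markov's inequality gives extinction by time $(T_e+3\varepsilon/\nu)\log K$.

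#### 4.3.4. Proof of (iii)

We follow the collapse up to constant factors. With high probability only traits $1$ and $2$ are present after $t_1\log K$.

**Step 1: The start of the collapse.** Let $\vartheta_0$ be the first time after $t_1\log K$ with $z\ge\frac14$. The equilibrium density of trait $1$ exceeds $1$, so $\vartheta_0/\log K\to t_1$ by Theorems 2.2 and 2.4. Let $\vartheta_1$ be the first later time with $f_2\ge\frac14$.

When $f_2\le\frac14$ and $z\le\frac14$, the drift of $A$ is at least $A/4$. As in the proof of Lemma A.1(a), on $G_K$ we have $z\ge\frac18$ on $[\vartheta_0,\vartheta_1]$, up to any fixed multiple of $\log K$.

We claim that $\vartheta_1/\log K\to t_2$ in probability. The lower bound holds because $\beta_2<1$ before $t_2$. Suppose that the upper bound fails. Then, with positive probability, some limit point has $\mu_t$ carried by $\{z\ge\frac18,\ f_2\le\frac14\}$ on an interval to the right of $t_2$. Lemma B.3 gives $\beta_2'\ge\underline\lambda_2(\mu_t)>0$ there. This contradicts $\beta_2(t_2)=1$.

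By Lemma A.1(b,c), with high probability all of $A_1,A_2,D_1,D_2$ are $\asymp K$ at the stopping time $\vartheta=\vartheta_1+1$.

**Step 2: A deterministic estimate.** Let $\phi$ be the time-one map of (2.2) for these two traits, in units of individuals, so that $z=C(a_1+a_2)/K$. Let $x_0$ have all four coordinates $\asymp K$. Suppose that for $l<n$ the coordinates of $x_{l+1}$ differ from those of $\phi(x_l)$ by factors in $[e^{-\varepsilon_l},e^{\varepsilon_l}]$, with $\sum_l\varepsilon_l\le1$. We claim that
$$\text{all coordinates of }x_n\text{ and of }\phi(x_n)\text{ are }\asymp K_n:=Ke^{-\rho n},\tag{4.4}$$
with constants independent of $n$ and of the $\varepsilon_l$.

Put $k=\delta/(2\hat\tau)$ and $F(y)=(y_1+y_2)^{k+1}/y_2^k$. Then $F(y)\ge y_1+y_2$. The function $F$ is convex and homogeneous of degree one, so $\nabla F(y)\cdot y'\le F(y')$. The choice of $k$ gives $(k+1)r(f)-kh_2(f)=r_2$. Hence, along (2.2),
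$$\tfrac d{dt}F(a)\le(r_2-z)F(a)+\sigma F(d),\qquad\tfrac d{dt}F(d)\le qzF(a)-\rho F(d).\tag{4.5}$$
All the perturbations together change $F$ by a factor of at most $e^{2k+1}$.

By (4.5), $F(a)+F(d)/q\le C_*Ke^{-\nu t}$, with $\nu$ as above. In particular, $z$ and $\int z\,dt$ are bounded. Since $r_2+\rho<0$, (4.5) also shows that
$$e^{\rho t}\max\Big\{F(a),\ \frac{\sigma F(d)}{|r_2+\rho|}\Big\}$$
has logarithmic derivative at most $\sigma z/|r_2+\rho|$. This gives the upper bound in (4.4). The lower bound follows from $\dot d_i\ge-\rho d_i$ and $\dot a_i\ge-C_*a_i+\sigma d_i$.

**Step 3: Descent to bounded size.** Let $x_n$ be the state of the process at time $\vartheta+n$. Suppose that (4.4) holds at step $n$ and that $K_n$ is large. During the next unit of time, stop the process if its size exceeds a large multiple of $K_n$.

Until then the jump rate is $O(K_n)$, the mutation drift is $O(K^{-\alpha}K_n)$, and the vector field is uniformly Lipschitz. By Doob's inequality, the martingale part stays below $K_n^{2/3}$ except with conditional probability $O(K_n^{-1/3})$. Gronwall's lemma then shows that the process is not stopped and that
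$$|x_{n+1}-\phi(x_n)|\le C_*\big(K_n^{2/3}+K^{-\alpha}K_n\big).$$
So we may take $\varepsilon_n=C_*(K_n^{-1/3}+K^{-\alpha})$.

Fix a large $R$, and let $n_*$ be the last $n$ with $K_n\ge R$. Up to $n_*$, both the $\varepsilon_n$ and the failure probabilities sum to $O(R^{-1/3})+o(1)$. By induction, (4.4) holds for all $n\le n_*$ with probability $1-O(R^{-1/3})-o(1)$.

Put $T_e=t_2+1/\rho$. Then $(\vartheta+n_*)/\log K\to T_e$. Since $R$ is arbitrary, both exponents converge to $1-\rho(t-t_2)$ on $[t_2,T_e]$.

**Step 4: Extinction and rescue.** Fix $R$ so that the event of Step 3 has probability at least $\frac12$. On that event, the state at time $\vartheta+n_*$ lies in a finite set independent of $K$, and it contains trait $1$.

From each such state, finitely many awakenings and natural deaths lead to the empty state. They can also lead to a single active individual of trait $1$. Each outcome occurs within one time unit with probability bounded below uniformly in $K$. The first outcome gives the first bound in (iii).

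In the second, the population is a linear birth-and-death process with rates $1+r_1$ and $1$, until the first mutation or competition event. For this linear process, the expected number of such events within time $(\alpha/2+\varepsilon)\log K$ is
$$O\big(K^{r_1(\alpha/2+\varepsilon)-\alpha}+K^{2r_1(\alpha/2+\varepsilon)-1}\big).$$
This tends to zero for small $\varepsilon$, since $r_1<\frac32$ and $\alpha<\frac12$. With probability $r_1/(1+r_1)$ the linear process survives and grows at exponential rate $r_1$. In that case $\beta_{1,0}^K(T_e+\alpha/2)\to r_1\alpha/2>\alpha/2$. ∎

## Appendix A. Results on the Population Process

Represent each type of transition by a time change of a unit Poisson process $P$ [EK86, Chapter 6]. Let $G_K$ be the event that each of these finitely many processes satisfies
$$|P(v)-P(u)-(v-u)|\le\frac{v-u}{\log K}+\log^4K\qquad(0\le u\le v\le K^2).$$
Chernoff's bound, a union bound over integer $u,v$, and monotonicity give $\mathbb P(G_K)\to1$.

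Write $X_i=(A_i,D_i)^\top$, or $X_i=A_i$ if $m_i=0$. Call $j$ a *parent* of $i$ if $j$ can mutate to $i$. Let $\iota_i$ be the rate of mutations into $i$; it is $\asymp K^{-\alpha}\sum_jA_j$, summed over the parents. Put $\Lambda=\log^5K$ and $\hat N_i=N_i+\Lambda$.

**Lemma A.1.** *Fix $T,\varepsilon>0$ and $H\ge1$. On $G_K$, for large $K$, the following hold uniformly in $t\le T\log K$ and $u\le H$.*

(a) *$N(t)\le C_*K$.*

(b) *$\hat N_i(t+u)\asymp\hat N_i(t)\asymp A_i(t)+\Lambda$, and $K^{-\alpha}\hat N_j(t)\le C_*\hat N_i(t)$ for each parent $j$ of $i$.*

(c) *If $m_i\ge1$, then*
$$D_i(t)+\Lambda\asymp e^{-\rho t}D_i(0)+\int_0^te^{-\rho(t-v)}z(v)A_i(v)\,dv+\Lambda .$$

(d) *If $N(t)\ge K^\varepsilon$, then the state $(z,f,w)$ at time $t$ lies in a compact set $\mathcal K$ that depends only on the parameters. Moreover,*
$$\omega^K(t+u)=\varphi_u\omega^K(t)+o(1),\qquad\log\frac{A(t+u)}{A(t)}=\int_0^ug(\omega^K(t+v))\,dv+o(1).$$

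*The constants in (a) and (b) do not depend on $T$.*

*Proof.* (a) Choose $1<b<1/(4p)$. The drift of $U=A+b\sum_iD_i$ is
$$\sum_iA_i\big(r_i-(1-bq_i)z\big)-(b\rho-\sigma)\sum_iD_i\le C_*K-c_*U.$$
Choose $R$ so that $U(0)\le RK$ and the drift is at most $-K$ when $U\ge RK$. While $U\le2RK$, the deviation from the drift over a time $u$ is $O(uK/\log K+\log^4K)$. So $U$ cannot climb from $RK$ to $2RK$.

(b) Apart from incoming mutations, the transitions that change $X_i$ have total rate $O(N_i)$. Let $\Psi(u,v)$ be the propagator from time $t+v$ to time $t+u$ of the matrix $M_i$, evaluated along the process. Put $J(u)=\int_0^u\iota_i(t+v)\,dv$. The definition of $G_K$ and Gronwall's lemma give
$$X_i(t+u)=\Psi(u,0)X_i(t)+\int_0^u\Psi(u,v)\tbinom10\,\iota_i(t+v)\,dv+O\Big(\frac{N_i(t)+J(u)}{\log K}+\log^4K\Big).\tag{A.1}$$
The entries of $\Psi$ are nonnegative and bounded. Its diagonal entries are bounded below, and so is the first row of $\Psi(1,0)$. Hence
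$$\hat N_i(t+u)\asymp\hat N_i(t)+J(u),\qquad A_i(t+1)+\Lambda\asymp\hat N_i(t+1).$$
On $[0,1]$ the second comparison follows from $D_i(0)\le A_i(0)$.

Now use induction on $m_i+n_i$. If (b) holds for a parent $j$, then
$$K^{-\alpha}\hat N_j(t+1)\le C_*(J(1)+\Lambda)\le C_*\hat N_i(t+1).$$
On $[0,1]$ the same bound follows from the initial condition. Therefore $J(u)\le C_*\hat N_i(t)$, which completes the induction.

(c) The transitions that change $D_i$ have total rate $q_izA_i+\rho D_i$. For $u\le1$, the argument for (A.1) gives
$$D_i(t+u)=\Big(1+O\big(\tfrac1{\log K}\big)\Big)\Big[e^{-\rho u}D_i(t)+q_i\int_0^ue^{-\rho(u-v)}(zA_i)(t+v)\,dv\Big]+O(\log^4K).$$
Iterate this $O(\log K)$ times. The product of the prefactors stays bounded above and below, and the additive errors are damped geometrically.

(d) Compactness follows from (a) and (b). Consider $(X_i(t+u)/A(t))_{i\in V}$. Its active coordinates have sum bounded above and below. Up to an error $o(1)$, it solves the integral form of (2.2), with $z$ equal to $z(t)$ times that sum. Gronwall's lemma gives both formulas. ∎

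**Lemma A.2.** *Fix $i$, $0\le s<s'$, $H\ge1$ and $\varepsilon>0$. Let $\mathcal I=[s\log K,s'\log K]$. Each of the following events has probability tending to zero.*

(a) *$\iota_i\le K^{-\varepsilon}$ on $\mathcal I$, and a mutant of trait $i$ is born in $\mathcal I$.*

(b) *On $\mathcal I$ we have $\iota_i\le K^{-\varepsilon}$ and $1\le N_i\le K^\varepsilon\le N$, and*
$$\frac1H\int_s^{s'}\log\|\Phi_i(H,\omega^K(t\log K))\|\,dt\le-3\varepsilon .$$

(c) *On $\mathcal I$ we have $\iota_i\le K^{-\varepsilon}$, $1\le N_i\le K^\varepsilon$ and $z\le K^{-2\varepsilon}$, and*
$$\int_{s+2\varepsilon/\rho}^{s'}h_i(f(t\log K))\,dt\le-2\varepsilon .$$
*Here we assume $s+2\varepsilon/\rho<s'$.*

*Proof.* (a) The probability is at most $K^{-\varepsilon}s'\log K$.

(b) Consider a window $[t,t+H]$. Let $\omega=\omega^K(t)$ and $y(u)=\mathbf 1^\top\Phi_i(H-u,\varphi_u\omega)$. The entries of $y$ are bounded above and below, and $\dot y=-yM_i(\varphi_u\omega)$.

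Kill the process when a mutant of trait $i$ is born, or when its true matrix $M_i$ differs from $M_i(\varphi_u\omega)$ by more than $\varepsilon'$. For small $\varepsilon'$, the killed process $e^{-\varepsilon u/(s'-s)}y(u)X_i(t+u)$ is a supermartingale. Thus
$$\mathbb E\big[N_i(t+H);\ \text{not killed}\mid\mathcal F_t\big]\le e^{\varepsilon H/(s'-s)}\|\Phi_i(H,\omega^K(t))\|\,N_i(t).$$

Let $E$ be the event in (b), intersected with $G_K$ and with the absence of mutants of trait $i$ in $\mathcal I$. By Lemma A.1(d), no window is killed on $E$ when $K$ is large. For $v\in[0,H]$, iterate over the times $t_k=s\log K+v+kH$ with $0\le k<\lfloor(s'-s)\log K/H\rfloor-1$. This gives
$$\mathbb E\Big[\mathbf 1_E\exp\Big(-\sum_k\log\|\Phi_i(H,\omega^K(t_k))\|\Big)\Big]\le K^{2\varepsilon}.$$
Average over $v$ and apply Jensen's inequality. On $E$ the averaged exponent is at least $3\varepsilon\log K-O(1)$. So $\mathbb P(E)\le C_*K^{-\varepsilon}$, and (a) completes the proof.

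(c) Entry into dormancy has rate at most $K^{-\varepsilon}$. Up to an event of vanishing probability, no such entry and no mutation occurs, and all dormant individuals of trait $i$ have left by time $(s+2\varepsilon/\rho)\log K$. From that time on, $A_i\exp(-\int h_i)$, killed at the first entry or mutation, is a supermartingale. It starts at a value at most $K^\varepsilon$ and would have to reach $K^{2\varepsilon}$. This has probability at most $K^{-\varepsilon}$. ∎

## Appendix B. Results on the Competition System

### B.1. Optimal Strategies and Invariant Measures

We use Tucker's theorem [Tuc56]: for every real antisymmetric matrix $B$ there is $x\ge0$ with $Bx\le0$ and $x-Bx>0$, coordinatewise.

**Lemma B.1.** *If $2\tau/\delta\notin\mathbb Z$, every nonempty $I\subset V$ has a unique optimal strategy. Whenever $I$ has a unique optimal strategy $f^*$, every probability vector $f$ on $I$ satisfies $f^*\cdot Bf\ge0$. If moreover $(Bf)_i\le0$ on the support of $f^*$, then $f=f^*$. The same statements hold for $-B$.*

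*Proof.* Tucker's theorem gives an optimal $f^*$, with support $J$, such that $(Bf^*)_i<0$ on $I\setminus J$. We have $f^*\cdot Bf=-f\cdot Bf^*\ge0$. If $(Bf)_i\le0$ on $J$, then $(1-\varepsilon)f^*+\varepsilon f$ is optimal for small $\varepsilon$. Under uniqueness this gives $f=f^*$.

To prove uniqueness, let $f$ be optimal. Then $f^*\cdot Bf=0$. So $f$ is supported in $J$, and $h_i(f)$ is constant on $J$. In particular, the traits of $J$ have distinct transfer levels. Number them $1,\dots,k$ in increasing order of transfer level. Then
$$\tau(f_l+f_{l+1})=r_l-r_{l+1}\qquad(l<k).$$
If $k$ is even, summing over odd $l$ gives $\tau\in\frac\delta2\mathbb Z$, which is excluded. If $k$ is odd, the same sum determines $f_k$, and hence $f$. The argument for $-B$ is identical. ∎

Let $\mathcal M_I$ be the set of compactly supported invariant probability measures with $f_i=w_i=0$ for $i\notin I$. The support of such a measure consists of bounded orbits defined for all real times. On such an orbit, each of $z$ and the $f_i$ is either always zero or always positive. If $z>0$, then
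$$d_i(t)=q_i\int_0^\infty e^{-\rho u}(za_i)(t-u)\,du .$$
If a function is almost surely finite and has a bounded derivative along the flow, that derivative has mean zero. This follows from recurrence and Birkhoff's theorem, and we use it repeatedly.

Finally, for $z>0$, the trace and determinant of $M_i$ show that
$$\text{the largest eigenvalue of }M_i(z,f)\text{ has the sign of }h_i(f)-c_iz.\tag{B.1}$$

**Lemma B.2.** *Let $\mu\in\mathcal M_I$ be ergodic.*

(a) *If $z=0$, then $\underline\lambda_i(\mu)=h_i(\mu(f))$. If also $r_i>-\rho$ on $I$, then $w=0$.*

(b) *If $z>0$, then $\mu(g)=0$ and $\underline\lambda_i(\mu)=\overline\lambda_i(\mu)=:\lambda_i$. Almost surely, the first coordinate of every positive solution of $\dot X=M_iX$ has growth exponent $\lambda_i$. If $f_i>0$, then $\lambda_i=0$.*

(c) *We have $z\le3/(1-4p)$. If $z>0$, and $f$ is constant and supported in one dormancy level, then $r(f)>0$ and $\mu$ is the Dirac mass at the equilibrium with $z=r(f)/c$.*

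*Proof.* (a) The matrix $M_i$ is triangular. Also $\dot w_i=-(\rho+g)w_i$, and $g\ge\min_Ir_i$.

(b) We have $\mu(g)=0$ because $g$ is the derivative of $\log z$. If $m_i=0$, the rest is Birkhoff's theorem. Let $m_i\ge1$. For a solution $(x,y)$, the ratio $\varrho=y/x$ satisfies
$$\dot\varrho=q_iz-(\rho+h_i-z)\varrho-\sigma\varrho^2,\tag{B.2}$$
and so stays bounded. Since $\Phi_i(1,\omega)$ has positive entries, all nonzero nonnegative solutions are comparable from time $1$ on. The subadditive ergodic theorem gives the claims on exponents. If $f_i>0$, then $(a_i,d_i)$ is a positive recurrent solution, so its exponent is zero.

(c) Let $\theta$ be the largest $\theta_i$ present. The formula for $d_i$ gives $\sigma\sum d_i\le\theta z_{\max}^2$. At a positive maximum of $z$ on the support we have $\dot z=0$, so $(1-\theta)z_{\max}\le r(f)\le3$. Under the additional assumptions, $z+\frac\sigma\rho\sum d_i$ has derivative $z(r(f)-cz)\ge0$. Its mean is zero, so $z=r(f)/c$. ∎

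### B.2. Competition Within One Level

**Lemma B.3.** *Let $I$ lie in one dormancy level $m$. Suppose it has a unique optimal strategy $f^*$, which is a unit vector if $m=0$. For ergodic $\mu\in\mathcal M_I$ with $z>0$,*
$$\sum_if_i^*\lambda_i\ge0 .$$
*Equality holds only if $r(f^*)>0$ and $\mu$ is the Dirac mass at the equilibrium $(r(f^*)/c,f^*)$.*

*Proof.* By Lemma B.2(c), in the case of equality it suffices to show that $f=f^*$ almost surely. If $m=0$, the sum equals $f^*\cdot B\mu(f)\ge0$. Since $f^*$ is a unit vector, equality and Lemma B.1 give $\mu(f)=f^*$, hence $f=f^*$.

Let $m\ge1$, and let $J$ be the support of $f^*$. The totals $(a,d)=(\sum a_i,\sum d_i)$ solve
$$\dot a=(r(f)-z)a+\sigma d,\qquad\dot d=qza-\rho d.\tag{B.3}$$
For $i\in J$, take a positive solution $(x_i,y_i)$ of $\dot X=M_iX$. Put $x=\prod x_i^{f_i^*}$ and $y=\prod y_i^{f_i^*}$. The inequality of arithmetic and geometric means gives
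$$\dot x\ge(r(f)-z+f^*\cdot Bf)\,x+\sigma y,\qquad\dot y\ge qzx-\rho y.\tag{B.4}$$
So $(x,y)$ is a supersolution of the cooperative system (B.3), and $Z=\log\min(x/a,y/d)$ is nondecreasing.

Start with $x_i=y_i=1$. By (B.2), the ratios $y_i/x_i$ lie in $[c_*z,C_*]$ from time $1$ on. Let $\psi(\omega)\ge0$ be the least increase of $Z$ over one time unit, starting from $\omega$ with ratios in this compact range. Since $Z\le\log(x/a)$, Birkhoff's theorem and Lemma B.2(b) give
$$\sum_if_i^*\lambda_i\ge\mu(\psi).$$

Suppose that $\psi(\omega)=0$, and take minimising ratios. Then $(x,y)-e^{Z(0)}(a,d)$ is a nonnegative supersolution of (B.3) with a vanishing coordinate at time $1$. The propagator of (B.3) over any positive time has positive entries. So this supersolution vanishes on $[0,1]$.

Hence $f^*\cdot Bf=0$ and equality holds in (B.4). The ratios $y_i/x_i$ therefore agree for all $i\in J$. By (B.2), so do the $h_i(f)$. Thus $(Bf)_i=0$ on $J$, and $f=f^*$ by Lemma B.1. ∎

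**Lemma B.4.** *In case (c) of Definition 2.3, every ergodic $\mu\in\mathcal M_I$ with $z>0$ has $\lambda_j>0$, except the Dirac mass at the equilibrium of $j$.*

*Proof.* Put $\bar z=r_j/c_j$. The derivative of $a_i+\sigma d_i/\rho$ is $a_i(r_i-c_iz)$. Hence
$$\mu(z)^2\le\mu(z^2)=\sum_i\frac{r_i}{c_i}\mu(a_i)\le\bar z\,\mu(z).$$
If any trait other than $j$ is present, this gives $\mu(z)<\bar z$. Otherwise Lemma B.2(c) applies.

It remains to bound $\lambda_j$ below by a positive multiple of $\bar z-\mu(z)$. For $m_j=0$ the two are equal. Otherwise let $\theta=\theta_j$, take a positive solution $(x,y)$ of $\dot X=M_jX$, and put $v=\sigma y/(\theta x)$. Then
$$\frac{\dot x}x=\bar z-z+\theta(v-\bar z),\qquad\frac{\dot v}{\rho+v}=z-\bar z-k(v)(v-\bar z),\qquad k(v)=\frac{\rho+\theta v}{\rho+v}.$$
The function $k$ is decreasing, and $b=\theta/k(\bar z)$ lies in $(0,1)$. Therefore
$$\tfrac d{dt}\big[\log x+b\log(\rho+v)\big]=(1-b)(\bar z-z)+b(v-\bar z)\big(k(\bar z)-k(v)\big)\ge(1-b)(\bar z-z).$$
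Since $v$ is bounded, $\lambda_j\ge(1-b)(\bar z-\mu(z))$. ∎

### B.3. Competition Between Two Traits of Different Dormancy Levels

We use the notation of Definition 2.3(d). Call an ergodic measure *interior* if $z,f_1,f_2>0$. On its orbits, put
$$v_i(t)=\frac\rho{a_i(t)}\int_0^\infty e^{-\rho u}(za_i)(t-u)\,du,$$
so that $\sigma d_i=\theta_ia_iv_i$. Further, let
$$\Delta=\theta_2-\theta_1,\quad\varsigma=\operatorname{sign}(n_2-n_1),\quad\zeta=z-\hat z,\quad\xi_i=v_i-\hat z,\quad Y=f_1Y_1+f_2Y_2 .$$
Then $Y=c_i\hat z-h_i(f)$ for both $i$, and $Y_2-Y_1=\varsigma\tau$. With $g_i=\dot a_i/a_i$ and $G=g_2-g_1$,
$$g_i=-\zeta-Y+\theta_i\xi_i,\quad\dot v_i=\rho(z-v_i)-v_ig_i,\quad\dot z=z(f_1g_1+f_2g_2),\quad\dot Y=\varsigma\tau f_1f_2G.\tag{B.5}$$

**Lemma B.5.** *In cases (d1) and (d2) there is no interior ergodic measure.*

*Proof.* Suppose that there is one, and take a recurrent orbit.

**Step 1.** We claim that there are arbitrarily large times with $\xi_1=\xi_2\ge0$, and arbitrarily large times with $\xi_1=\xi_2\le0$.

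The derivative of $\log\frac{a_2v_2}{a_1v_1}$ is $\rho z(1/v_2-1/v_1)$. By recurrence, either $v_1-v_2$ is eventually zero, or it takes both signs at arbitrarily large times. At a zero of $v_1-v_2$, its derivative is $\Delta v_1\xi_1$. The claim follows in both cases.

In case (d1) we have $\xi_i>0$ at all times, which is already a contradiction.

**Step 2.** In case (d2) we construct functions $P,Q_1,Q_2$ with three properties:

- $\dot Q_k=b_kP-u_k(t)Q_k$, with constants $b_k>0$ and continuous $u_k$;
- when $P=0$, we have $\dot P=-\rho zY+k_1Q_1+k_2Q_2$ with $k_1,k_2\ge0$;
- when $\xi_1=\xi_2$, both $Q_k$ have the sign of $\xi_1$.

Put $W=(\rho+\hat z)\zeta+\hat zY$. From (B.5),
$$\dot\xi_i=W-(\rho+g_i+\theta_i\hat z)\xi_i,$$
$$\dot W=-zW-\rho zY+(\rho+\hat z)z(f_1\theta_1\xi_1+f_2\theta_2\xi_2)+\varsigma\tau\hat zf_1f_2G .$$

If $\varsigma\ge0$, take $P=W-\hat z\theta_1\xi_1=\rho\zeta-\hat zg_1$, $Q_1=\xi_1$ and $Q_2=G$. Then
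$$\dot\xi_1=P-(\rho+g_1)\xi_1,\qquad\dot G=\Delta P-(\rho+g_1+\theta_2v_2)G .$$
When $P=0$ we have $\hat z(\rho+g_1)=\rho z$, and so
$$\dot P=-\rho zY+2\rho z\theta_1\xi_1+f_2\big[(\rho+\hat z)z+\varsigma\tau\hat zf_1\big]G .$$

If $\varsigma=-1$, take $P=W$ and $Q_k=\xi_k$. The coefficient of $\xi_1$ in $\dot W$ is nonnegative. When $W=0$, we have
$$(\rho+\hat z)z=\hat z(\rho+\hat z-Y)=\hat z(\rho+r_1+\theta_1\hat z+\tau f_2).$$
The coefficient of $\xi_2$ is then $f_2\theta_2\hat z(\rho+r_1+\theta_1\hat z-\tau+2\tau f_2)$. It is nonnegative by (2.3).

**Step 3.** The function $Y$ has a constant nonzero sign. Changing the signs of $P,Q_1,Q_2$ if necessary, we may assume that the forcing term in $\dot P$ is $\rho z|Y|>0$.

If $P,Q_1,Q_2\ge0$ at some time, then all three are positive at all later times. Indeed, $P$ is positive immediately afterwards, and the $Q_k$ are positive while $P$ is. At a first later zero of $P$ we would have $\dot P>0$, which is impossible. By Step 1, the orbit therefore never satisfies $P,Q_1,Q_2\ge0$.

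By Step 1 there are also times $t'<t''$ with $Q_k(t')\le0\le Q_k(t'')$ for both $k$. Necessarily $P(t'')<0$. Going backwards from $t''$, both $Q_k$ are positive as long as $P$ stays negative, including at the end of that stretch. The stretch must therefore end after $t'$, at a time with $P=0$ and $Q_1,Q_2>0$. This is a contradiction. ∎

**Lemma B.6.** *There is $\sigma_0(\delta,p,\tau,\kappa)$ such that, if $\sigma\ge\sigma_0$ and $\hat z>0$, every interior ergodic measure is carried by $\{z=\hat z,\ Y=0\}$. In case (d3) it is thus the Dirac mass at the coexistence equilibrium.*

*Proof.* In this proof the constants do not depend on $\sigma$, once $\sigma$ is large. The numbers $\Delta$ and $\hat z$ are bounded above and below, and $z\le z_{\max}:=3/(1-4p)$. Since $g_i\ge-1-\tau-z_{\max}$, the definition of $v_i$ gives
$$v_i\le\frac{\rho z_{\max}}{\rho-1-\tau-z_{\max}}\le2z_{\max}.$$
Let $\|\cdot\|$ denote the norm of $L^2(\mu)$. Put $\epsilon_i=v_i-z$, $E=\|\epsilon_1\|+\|\epsilon_2\|$ and $\Sigma=\|Y\|+\|\zeta\|$. By (B.5),
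$$g_i=-Y-c_i\zeta+\theta_i\epsilon_i,\qquad G=\Delta\zeta+\theta_2\epsilon_2-\theta_1\epsilon_1,\qquad\dot\epsilon_i=-\rho\epsilon_i-v_ig_i-zg .$$
The derivative of $\epsilon_i^2$ has mean zero, which gives $\rho E\le C_*(\Sigma+E)$. Thus $E\le C_*\Sigma/\rho$ for large $\sigma$.

Next we use the three derivatives
$$\tfrac d{dt}(Y_1\log f_2-Y_2\log f_1)=YG,\qquad\tfrac d{dt}(z-\hat z\log z)=\zeta g,$$
$$\tfrac d{dt}(Y\zeta)=\varsigma\tau f_1f_2G\zeta+Y(\hat z+\zeta)g .$$
Each has mean zero. Since $c_i\ge1-4p$, they give in turn
$$|\mu(Y\zeta)|\le C_*E\Sigma,\qquad\|\zeta\|^2\le C_*E\Sigma,\qquad\|Y\|^2\le C_*(\|\zeta\|+E)\Sigma .$$
Hence $\Sigma\le C_*\rho^{-1/4}\Sigma$, which forces $\Sigma=0$ for large $\sigma$. There are only finitely many pairs of traits, so one $\sigma_0$ serves for all. ∎
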